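\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Riesz capacity of volume-preserving images]{Minimizing Riesz capacity among volume-preserving images of connected and convex conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31B15. Secondary 31A15, 52A40}
\keywords{Riesz kernel, irreducible group, stability, Steiner symmetrization.}

\begin{abstract}
A connected set with irreducible symmetry group is shown to minimize Riesz $p$-capacity among its volume-preserving linear images whenever $p$ is below an absolute constant. The inequality has a dimension-free remainder, which is new also for logarithmic capacity. Minimality holds for all $0<p<2$ for rotationally symmetric convex sets in the plane, and for $n-2\le p<n$ for convex bodies in $\Rn$ with an irreducible reflection group. These results remove the Schatten norm factor from a theorem of Laugesen and prove his conjecture in those cases. For large $p$, minimality can fail even for centrally symmetric polytopes.
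\end{abstract}

\maketitle

\section{\bf Introduction and results}

Stretching a symmetric conductor without changing its volume ought to increase its capacity. The ball behaves this way for Newtonian capacity, by the Poincar\'e--Carleman--Szeg\H{o} theorem, and so does the equilateral triangle for logarithmic capacity \cite{PS51}. P\'olya and Schiffer \cite{PS54} treated other symmetric shapes, at the price of a correction factor involving the moment of inertia. This paper identifies large classes of conductors for which no correction is needed.

For measures $\mu,\omega$ on $\Rn$, $n\ge2$, and for $0<p<n$, write
\[
I_p(\mu,\omega)=\iint\frac{d\mu(x)\,d\omega(y)}{|x-y|^p},\qquad I_p(\mu)=I_p(\mu,\mu).
\]
The energy $V_p(K)$ of a compact set is the least value of $I_p$ among probability measures on $K$, and its Riesz capacity is $C_p(K)=V_p(K)^{-1/p}$. Using the kernel $\log(1/|x-y|)$ instead gives the energy $V_{\log}(K)$ and the logarithmic capacity $C_0(K)=\exp(-V_{\log}(K))$.

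By an isometry of $K$ we mean an orthogonal matrix that maps $K$ onto itself. A group of them is irreducible when it preserves no subspace other than $\{0\}$ and $\Rn$. A real $n\times n$ matrix $M$ is volume-preserving when $|\det M|=1$. Its normalized Schatten norms are $\|M\|_{p,n}=(\frac1n\sum_i\sigma_i^p)^{1/p}$, where the $\sigma_i$ are the singular values. The following is the best earlier result we know.

\begin{theorem*}[Laugesen {\cite[Theorems 1.1 and 1.3]{L22}}]
If the compact set $K\subset\Rn$ has an irreducible group of isometries and $M$ is volume-preserving, then
\[
C_0(MK)\ge C_0(K)\qquad\text{and}\qquad C_p(MK)\ge\frac{C_p(K)}{\|M^{-1}\|_{p,n}},\quad 0<p<n.
\]
\end{theorem*}

The denominator exceeds $1$ unless $M$ is orthogonal, and it is unbounded. Laugesen \cite[Conjecture 2.1]{L22} conjectured that it can be removed:
\begin{equation}\label{conj}
C_p(MK)\ge C_p(K)\qquad\text{whenever }|\det M|=1.
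\end{equation}

\subsection*{\bf Results for connected sets}
Our first theorem strengthens both of his inequalities when the conductor is connected and $p$ is small.

\begin{theorem}[Connected sets]\label{th:connected}
Absolute constants $p_0,c_0>0$ exist with the following property. Let $n\ge2$ and $0\le p\le p_0$. If $K\subset\Rn$ is compact and connected and has an irreducible group of isometries, then for every volume-preserving $M$,
\[
C_p(MK)\ge\Big(1+c_0\big(\|M\|_{2,n}-1\big)\Big)\,C_p(K).
\]
\end{theorem}

The factor on the right exceeds $1$ unless $M$ is orthogonal. The remainder has the correct order both near the orthogonal group and at infinity, since for the disk with $p=0$ the capacity ratio equals $(\sigma_1+\sigma_2)/2\le\|M\|_{2,2}$.

The proof, in Section~\ref{sec:connected}, starts as in \cite{L22} by transplanting the equilibrium measure and averaging over the group. Connectedness lets us spread the transplanted charge at a small scale, which controls the directions that $M$ nearly collapses.

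\subsection*{\bf Results for convex sets}
For convex sets in the plane we obtain the conjecture in full.

\begin{theorem}[Planar convex sets]\label{th:plane}
Let $0<p<2$, and let $K\subset\R^2$ be a convex body with rotational symmetry of order $N\ge3$. If $M$ is area-preserving then $C_p(MK)\ge C_p(K)$, with equality only for orthogonal $M$.
\end{theorem}

The case $p=1$ concerns the electrostatic capacity of a flat plate in $3$-space. No mirror symmetry is assumed. The proof in Section~\ref{sec:plane} rests on a lower bound for the energy carried by each direction in Fourier space.

When mirror symmetries are present, every dimension can be handled.

\begin{theorem}[Reflection groups]\label{th:reflection}
Let $n\ge3$ and $n-2\le p<n$. Suppose the convex body $K\subset\Rn$ is invariant under an irreducible group generated by reflections in hyperplanes. If $M$ is volume-preserving then $C_p(MK)\ge C_p(K)$, with equality only for orthogonal $M$.
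\end{theorem}

The theorem covers all regular polytopes and includes the Newtonian exponent $p=n-2$. In particular, in this range the regular simplex is the unique minimizer among simplices of given volume, as predicted in \cite[Section 2]{L22}. The proof in Section~\ref{sec:reflection} extends the symmetrization argument that P\'olya and Szeg\H{o} \cite{PS51} used for triangles.

Convexity alone does not give \eqref{conj} for every $p$, and so some upper bound on $p$ is necessary in Theorem~\ref{th:connected}.

\begin{theorem}[A convex counterexample]\label{th:counter}
Let $m=\lceil3^{p/2}\rceil$. In $\R^m$ take the cross-polytope $O=\{\sum|x_i|\le1\}$ and the cube $Q=\{\max|x_i|\le1/\sqrt{2m}\}$, and in $\R^m\times\R^m$ put
\[
K=\operatorname{conv}\big((O\times Q)\cup(Q\times O)\big),\qquad M(x,y)=\big(\sqrt{1.1}\,x,\ y/\sqrt{1.1}\,\big).
\]
Then $K$ has an irreducible group of isometries, $\det M=1$, and for all sufficiently large $p$,
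\[
C_p(MK)<0.99\,C_p(K).
\]
\end{theorem}

Every large even dimension occurs here. See Section~\ref{sec:counter} for the proof.

\section{\bf Open problems for convex conductors}

The natural common extension of Theorems~\ref{th:plane} and \ref{th:reflection} is not proved in this paper.

\begin{problem}
Let $n\ge3$ and $n-2\le p<n$. Does \eqref{conj} hold for every convex body with an irreducible group of isometries?
\end{problem}

The analogous statement for the first Dirichlet eigenvalue follows from Faifman and Polterovich's theorem \cite{FP26} that the minimizing linear image of a convex body is unique up to orthogonal maps.

We also leave open the case of simplices with $p_0<p<n-2$, and the best value of $p_0$. No attempt is made to optimize the constants in Theorem~\ref{th:connected}.

\section{\bf Potential theoretic background}

\subsection*{Equilibrium measure}
If $C_p(K)>0$ then the minimizing measure $\mu$ is unique, and hence is invariant under the isometries of $K$. For $p>0$, Frostman's inequalities give
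\begin{equation}\label{frostman}
\int|x-y|^{-p}\,d\mu(y)\le V_p(K)\le I_p(\mu,\omega)
\end{equation}
for all $x\in\operatorname{supp}\mu$ and all probability measures $\omega$ on $K$ of finite energy. See \cite[Chapter II]{L72} or \cite[Chapter 4]{BHS19}. Jensen's inequality shows $C_p(K)\le C_0(K)\le\diam K$.

\subsection*{Averaging}
If $\xi$ is a bounded random vector whose law is invariant under an irreducible group, then $\E\xi=0$ and, by Schur's lemma \cite[Lemma A.2]{L22},
\begin{equation}\label{average}
\E[\xi\cdot S\xi]=\frac{\tr S}{n}\,\E|\xi|^2\qquad\text{for every symmetric matrix }S.
\end{equation}
The identity persists when a function of $|\xi|$ is inserted as a weight on both sides.

\subsection*{The range $n-2\le p<n$}
Let $p>0$ and $\alpha=n-p\in(0,2]$. Put
\[
\cD(v)=\int|\nabla v|^2\,dx\quad(\alpha=2),\qquad \cD(v)=\iint\frac{(v(x)-v(y))^2}{|x-y|^{n+\alpha}}\,dx\,dy\quad(\alpha<2).
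\]
The capacitary potential of $K$ is the potential of $\mu/V_p(K)$. It is the unique minimizer of $\cD$ among functions in the homogeneous Sobolev space $\dot H^{\alpha/2}$ that are at least $1$ quasi-everywhere on $K$, and the minimum is a fixed multiple of $C_p(K)^p$. For a convex body this potential is continuous, equals $1$ on the body, and is less than $1$ outside it. See \cite{L72} and \cite[Chapter 2]{FOT}.

In this range, Steiner symmetrization increases neither $\cD$ nor the capacity of a compact set, and the ball has least capacity for its volume \cite{PS51,W83,B04}.

\section{\bf Spreading charge on a connected set}

In Sections 4--6, the letters $c,C$ denote positive absolute constants that may change from line to line. In this section $0<p\le1/2$.

Let $L$ be compact and connected, $x\in L$, and $0<\eta\le\frac12\diam L$. Every sphere about $x$ of radius at most $\eta$ meets $L$. Hence $L$ carries a probability measure $\omega_{x,\eta}$ under which the distance to $x$ is uniformly distributed on $[0,\eta]$. By the triangle inequality, its potential at any point $y$ is at most
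\begin{equation}\label{spread}
\frac1\eta\int_0^\eta\big||y-x|-t\big|^{-p}\,dt\le\frac{(\eta/2)^{-p}}{1-p}\le(\eta/8)^{-p}.
\end{equation}
Choosing $\eta=\frac12\diam L$ gives the following bound, which then holds for $p=0$ as well:
\begin{equation}\label{diam}
C_p(L)\ge\tfrac1{16}\diam L.
\end{equation}

\begin{lemma}[Growth of equilibrium measure]\label{le:growth}
There is an absolute constant $\gamma\in(0,1)$ such that the $p$-equilibrium measure of a compact connected set of diameter $1$ satisfies $\mu(B(x,r))\le Cr^\gamma$ for all $x\in\Rn$ and $r>0$.
\end{lemma}

\begin{proof}
We use a hole-filling argument. It suffices to consider $x\in\operatorname{supp}\mu$ and $r\le1/32$. Write $d=|y-x|$. When $d\le r$, estimate \eqref{spread} bounds the potential of $\omega_{x,16r}$ at $y$ by $(2r)^{-p}\le(1-p/2)d^{-p}$. When $d>r$, that potential is at most $(1+Cpr/d)d^{-p}$: use the bound $(2r)^{-p}$ if $d<32r$, and the bound $(d-16r)^{-p}$ otherwise. Inserting these estimates into \eqref{frostman} gives
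\[
\int_{d\le r}d^{-p}\,d\mu\le C\int_{d>r}\frac rd\,d^{-p}\,d\mu .
\]
Thus the concave function $h(r)=\int\min(1,r/d)\,d^{-p}\,d\mu$ satisfies $h\le(1+C)rh'$ almost everywhere. With $\gamma=1/(1+C)$, the quotient $h(r)/r^\gamma$ is therefore nondecreasing on $(0,1/32]$. Finally $\mu(B(x,r))\le h(r)$, while $h\le16^p\le4$ by \eqref{frostman} and \eqref{diam}.
\end{proof}

\begin{lemma}[Truncating the kernel]\label{le:truncate}
Let $\nu$ be any probability measure on a compact connected set $L$, and let $0<\eta\le\frac12\diam L$. With $D=\max(|x-y|,\eta)$,
\[
V_p(L)\le\iint D^{-p}\big(1+Cp\,\eta/D\big)\,d\nu(x)\,d\nu(y).
\]
\end{lemma}

\begin{proof}
Partition $L$ into finitely many Borel sets $A_i$ of diameter at most $\eta$, choose $x_i\in A_i$, and use the trial measure $\sum_i\nu(A_i)\omega_{x_i,\eta}$. Suppose $x\in A_i$ and $y\in A_j$. The mutual energy of $\omega_{x_i,\eta}$ and $\omega_{x_j,\eta}$ is always at most $(\eta/8)^{-p}$. If $|x-y|\ge8\eta$, it is also at most $(|x-y|-4\eta)^{-p}$. In either case it is at most $D^{-p}(1+Cp\eta/D)$.
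\end{proof}

\section{\bf Distortion of distances, for a fixed measure}\label{sec:distortion}

Let $K$ be as in Theorem~\ref{th:connected}, with $\diam K=1$, and let $0\le p\le1/2$. Assume $M=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ is not the identity, with $\sigma_i>0$ and $\prod\sigma_i=1$. Applying \eqref{average} to the orbit of a diameter of $K$ shows that
\begin{equation}\label{diamM}
\diam(MK)\ge\|M\|_{2,n}>1.
\end{equation}
For the rest of this section, suppose $\diam(MK)\le32$. Then
\[
\Gamma=\|M\|_{2,n}^2-1\in(0,1023].
\]
Let $X,Y$ be independent points distributed by the $p$-equilibrium measure $\mu$ of $K$, and put
\[
Z=X-Y,\qquad u=Z/|Z|,\qquad f=\log|Mu|,\qquad q=\sum_iu_i^2\log\sigma_i .
\]
Note that $0<|Z|\le1$ and $|MZ|\le32$ almost surely.

\begin{lemma}[Logarithmic gain]\label{le:gain}
$\E[|Z|^{-p}f]\ge c\,\Gamma$.
\end{lemma}

\begin{proof}
The function $H(t)=t-1-\log t$ satisfies
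\[
H(t)\ge\frac{(t-1)^2}{2(1+t)},\qquad H(xy)=H(x)+H(y)+(x-1)(y-1).
\]
The first relation gives $H(y)\le(y-1)^2/y\le2(1+y)H(1/y)$. The second, applied to $H(x/y)\ge0$, gives $(x-1)(y-1)\le y(H(x)+H(1/y))$. Hence
\begin{equation}\label{quasi}
H(xy)\le3(1+y)\big(H(x)+H(1/y)\big).
\end{equation}

Put $\lambda_i=\sigma_i^2$ and $S=|Mu|^2$. Then
\[
\sum_iu_i^2H(\lambda_i/S)=2(f-q),\qquad\frac1n\sum_iH(\lambda_i)=\Gamma .
\]
In particular $f\ge q$. Also, the set $J=\{j:H(\lambda_j)\le2\Gamma\}$ has at least $n/2$ elements, and $\lambda_j\ge c$ on $J$.

For $j\in J$ apply \eqref{quasi} with $x=\lambda_i/S$ and $y=S/\lambda_j$, noting that $|Z|^4(1+y)\le C$. Multiplying by $Z_i^2Z_j^2=|Z|^4u_i^2u_j^2$ and summing, we find
\begin{equation}\label{pairs}
\sum_{i=1}^n\sum_{j\in J}Z_i^2Z_j^2\,H(\lambda_i/\lambda_j)\le C(f-q).
\end{equation}
By \eqref{average}, the coordinates of $X$ have mean zero and common variance $v=\E|Z|^2/(2n)$. Jensen's inequality and \eqref{diam} give $\E|Z|^2\ge C_p(K)^2\ge1/256$. Independence now yields
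\[
\E[Z_i^2Z_j^2]=2\E[X_i^2X_j^2]+4(\E X_iX_j)^2+2v^2\ge c/n^2.
\]
Further, for each $j$,
\[
\frac1n\sum_iH(\lambda_i/\lambda_j)=H\Big(\frac{1+\Gamma}{\lambda_j}\Big)+\log(1+\Gamma)\ge c\,\Gamma.
\]
So \eqref{pairs} implies $\E[f-q]\ge c\Gamma$. The lemma follows because $|Z|^{-p}\ge1$, $f\ge q$, and $\E[|Z|^{-p}q]=0$ by \eqref{average}.
\end{proof}

Next we show that $M$ rarely contracts a distance by much. Write $\cB$ for the event $\{f<-1\}$.

\begin{lemma}[Contraction is rare]\label{le:rare}
Let $0<p\le1/2$ and $\beta=\gamma^2/12$. Then
\begin{align}
\E[|Z|^{-p}f^2;\ \cB^c]&\le C\Gamma,\label{rare1}\\
\PP(|MZ|\le\e)&\le C/\log(1/\e),&&0<\e<e^{-2},\label{rare2}\\
\PP(\cB,\ |MZ|\le\e)&\le C\Gamma(\e+\Gamma)^\beta,&&0<\e\le1.\label{rare3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{average} and Lemma~\ref{le:gain},
\[
\E\big[|Z|^{-p}(e^{2f}-1-2f)\big]\le\Gamma V_p(K)\le4\Gamma .
\]
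The quantity $e^{2f}-1-2f$ is at least $f^2$ off $\cB$ and at least $|f|$ on $\cB$. The first fact proves \eqref{rare1}. If $|MZ|\le\e$, then either $|Z|\le\sqrt\e$ or $f\le-\frac12\log(1/\e)$. So \eqref{rare2} follows from Lemma~\ref{le:growth}, the second fact, and Markov's inequality.

Let $W=M-\mathrm{Id}$. Since $\frac1n\sum\sigma_i\ge1$, we have $\|W\|_{2,n}^2\le\Gamma$, and so $\E|WX|^2\le\Gamma$. On $\cB$ we have $|Wu|\ge1/2$. Hence by \eqref{average} and Lemma~\ref{le:growth},
\[
\PP(\cB,\ |Z|\le r)\le4\Gamma\,\PP(|Z|\le r)\le C\Gamma r^\gamma .
\]
For every $w\in\Rn$,
\[
\PP(|MY-w|\le\e)\le\PP(|WY|>\Gamma^{1/3})+\PP(|Y-w|\le\e+\Gamma^{1/3})\le C(\e+\Gamma)^{\gamma/3}.
\]
On $\cB\cap\{|Z|>r\}$, one of $|WX|$ and $|WY|$ exceeds $r/4$. By symmetry and independence,
\[
\PP(\cB,\ |Z|>r,\ |MZ|\le\e)\le C\Gamma r^{-2}(\e+\Gamma)^{\gamma/3}.
\]
Choosing $r=(\e+\Gamma)^{\gamma/12}$ proves \eqref{rare3}.
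\end{proof}

\section{\bf Proof of Theorem~\ref{th:connected}}\label{sec:connected}

We may assume $K$ is not a point and $M$ is not orthogonal. After scaling and rotating $K$ and using the singular value decomposition, we are in the situation at the start of Section~\ref{sec:distortion}. If $\diam(MK)>32$ then \eqref{diam} and \eqref{diamM} give
\[
C_p(MK)\ge\tfrac1{16}\diam(MK)\ge1+\tfrac1{32}\|M\|_{2,n},
\]
which suffices because $C_p(K)\le1$.

So assume $\diam(MK)\le32$. Since $\Gamma\ge\|M\|_{2,n}-1$, it is enough to prove $C_p(MK)\ge(1+c\Gamma)C_p(K)$. For $p=0$, the law of $MX$ is a trial measure giving $V_{\log}(MK)\le V_{\log}(K)-\E f$, and Lemma~\ref{le:gain} finishes the proof.

Let $p>0$. Take $0<\eta\le1/2$ and $D=\max(|MZ|,\eta)$. Off $\cB$,
\[
D^{-p}\le|Z|^{-p}e^{-pf}\le|Z|^{-p}(1-pf+p^2f^2).
\]
On $\cB$, put $g=\max(0,\log(|Z|/D))$, so that $g\le-f$ and $g\le\log(1/D)$. The inequality $e^t\le1+t+t^2e^t$ for $t\ge0$ gives
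\[
D^{-p}\le|Z|^{-p}(1+pg)+p^2g^2D^{-p}\le|Z|^{-p}(1-pf)+p^2D^{-p}\log^2D.
\]
Apply Lemma~\ref{le:truncate} to the law of $MX$, and then use Lemma~\ref{le:gain} and \eqref{rare1}. For an absolute $c_1>0$ we obtain
\begin{equation}\label{master}
V_p(MK)\le V_p(K)-c_1p\Gamma+Cp^2(\Gamma+A_1)+CpA_2,
\end{equation}
where
\[
A_1=\E[D^{-p}\log^2D;\ \cB],\qquad A_2=\eta^{-p}\big(\sqrt\eta+\PP(|MZ|\le\sqrt\eta)\big).
\]
We will make each of the two error terms in \eqref{master} at most $c_1p\Gamma/4$.

Suppose first that $\Gamma\le\Gamma_0$, where $\Gamma_0\le1/2$ is to be chosen. Take $\eta=\Gamma^{4/\gamma}$ and require $p_0\le\beta\gamma/8$. By \eqref{rare3},
\[
\PP(\cB,\ D\le\e)\le C\Gamma\e^{\beta\gamma/4},\qquad\eta\le\e\le1.
\]
Summing over dyadic ranges of $D$ gives $A_1\le C\Gamma$. Lemma~\ref{le:growth} and \eqref{rare3} also give
\[
\PP(|MZ|\le\sqrt\eta)\le\PP(|Z|\le e\sqrt\eta)+C\Gamma^{1+\beta}\le C\Gamma^{1+\beta},
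\]
and hence $A_2\le C\Gamma^{1+\beta/2}$. Both errors are as required once the absolute constants $\Gamma_0$ and $p_0$ are small enough. Fix such a $\Gamma_0$.

Suppose next that $\Gamma>\Gamma_0$. By \eqref{rare2}, the parenthesis in $A_2$ can be made as small as we wish by an absolute choice of $\eta$. With $\eta$ fixed, decrease $p_0$ so that $\eta^{-p}\le2$ and so that $p$ and $pA_1\le2p\log^2\eta$ are small. Again both errors are as required.

Thus $V_p(MK)\le V_p(K)-c_1p\Gamma/2$. Since $V_p(K)\le4$,
\[
C_p(MK)/C_p(K)\ge(1-c_1p\Gamma/8)^{-1/p}\ge1+c_1\Gamma/8,
\]
which proves the theorem.

\section{\bf Proof of Theorem~\ref{th:plane}}\label{sec:plane}

\subsection*{Energy in one direction}
Write $u_\theta=(\cos\theta,\sin\theta)$, and let $B_R$ be the closed disk of radius $R$ about the origin. The Fourier formula for energy \cite[Lemma 12.12]{M95} says that, for a constant $b_p>0$,
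\[
I_p(\mu)=\frac1{2\pi}\int_0^{2\pi}e_\mu(\theta)\,d\theta,\qquad e_\mu(\theta)=b_p\int_0^\infty|\widehat\mu(\tau u_\theta)|^2\tau^{p-1}\,d\tau,
\]
where $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$. It holds also for smooth signed densities of compact support.

\begin{lemma}\label{le:direction}
If the support of a probability measure $\mu$ has diameter at most $2R$, then $e_\mu(\theta)\ge V_p(B_R)$ for every $\theta$.
\end{lemma}

\begin{proof}
Translate so that $|x\cdot u_\theta|\le R$ on the support. Take a smooth probability density $\chi$ supported in $B_\e$, and define a smooth real function $g$ by
\[
\widehat g(\xi)=\widehat\chi(\xi)\int\cos\big(|\xi|\,x\cdot u_\theta\big)\,d\mu(x).
\]
Finite propagation speed for the wave equation shows that $g$ is supported in $B_{R+\e}$. Also $\int g=1$, and $I_p(g)\le e_\mu(\theta)$ because $|\widehat g(\xi)|\le|\widehat\mu(|\xi|u_\theta)|$.

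The equilibrium potential of $B_{R+\e}$ is constant on that disk. So the mutual energy of its equilibrium measure with $g$ equals $V_p(B_{R+\e})$, and Cauchy--Schwarz gives $I_p(g)\ge V_p(B_{R+\e})$. Let $\e\to0$.
\end{proof}

\subsection*{Two trial measures}
Place the center of symmetry at the origin. By the singular value decomposition we may take $M=\operatorname{diag}(e^t,e^{-t})$ with $t>0$. Assume for a contradiction that
\begin{equation}\label{contra}
V_p(MK)\ge V_p(K).
\end{equation}
Put $m=3$ if $N=3$, and $m=2$ if $N\ge4$. Write
\[
s=p/2,\quad a=1-s,\quad\rho=\tanh t,\quad x=\sinh^2t,\quad L=\log(1+x),\quad\Lambda=(1+x)^a.
\]
The Poisson kernel $P(\theta)=(1-\rho^2)/|1-\rho e^{i\theta}|^2$ satisfies $|M^{-1}u_\theta|^{-2}=P(2\theta)$ and $|Mu_\theta|^{-2}=P(2\theta+\pi)$. Let $c_k(b)$ be the $k$th Fourier coefficient of $P^b$, and let $F_k={}_2F_1(a,s;k+1;-x)$ and $\phi=F_0$. Lemma~\ref{le:poisson} shows, for $b\in\{a,s\}$ and $k\ge0$, that
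\begin{gather}
c_k(b)=\frac{(b)_k}{k!}\rho^kF_k,\qquad0<c_{k+1}(b)\le\rho\,c_k(b),\label{coef}\\
\phi\le\Lambda^{-s},\qquad1-\phi\ge saLF_m,\label{phi}
\end{gather}
where $(b)_k=b(b+1)\cdots(b+k-1)$.

Let $\mu$ be the equilibrium measure of $K$, and put
\[
R=\tfrac12\diam K,\qquad\kappa=V_p(B_R)/V_p(K),\qquad\delta=1-\kappa.
\]
By Lemma~\ref{le:direction}, the function $e_\mu/V_p(K)-\kappa$ is nonnegative. Its mean is $\delta$.

Rotate $\mu$ through an angle $\omega$, apply $M$, and call the resulting energy $V_p(K)U(\omega)$. Computing first in Fourier space and then in physical space gives
\[
U(\omega)=\frac1{2\pi}\int_0^{2\pi}P(2\theta+2\omega)^a\,\frac{e_\mu(\theta)}{V_p(K)}\,d\theta=\int P(2\theta+2\omega+\pi)^s\,d\nu(\theta),
\]
where the probability measure $\nu$ is the energy-weighted distribution of the direction between two charges. Hence $U$ has mean $\phi$, and for $k\ge1$ the coefficients of $e^{\pm2ik\omega}$ in $U$ have modulus at most $\min(\delta c_k(a),c_k(s))$. By rotational symmetry they vanish unless $N$ divides $2k$. Since $c_k$ decreases with $k$, assumption \eqref{contra} yields
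\begin{equation}\label{series}
1\le U(0)\le\phi+2\sum_{j=1}^\infty\min\big(\delta c_{jm}(a),\,c_{jm}(s)\big).
\end{equation}

Now let $B_r$ be the largest centered disk in $K$. Rotating a supporting line at a point of contact shows that $K$ lies in a regular $N$-gon of inradius $r$. Consequently $R^2\le mr^2$. Using the image of the equilibrium measure of $B_r$ as a trial measure on $MK$, we get
\[
V_p(K)\le V_p(MK)\le\phi\,V_p(B_r)\le\phi\,m^sV_p(B_R).
\]
Therefore, by \eqref{phi},
\begin{equation}\label{kappa}
\kappa\ge(\Lambda/m)^s,\qquad0\le\delta/s\le\log m-aL.
\end{equation}
It remains to show that these inequalities cannot all hold.

\subsection*{The case $1\le p<2$}
Put
\[
\psi=\phi+2\sum_{j\ge1}c_{jm}(a)=\frac1m\sum_{l=0}^{m-1}P(2\pi l/m)^a.
\]
By \eqref{series} and \eqref{phi}, $1\le\kappa\Lambda^{-s}+(1-\kappa)\psi$. This forces $\psi>1$, so we may replace $\kappa$ by its lower bound in \eqref{kappa}. The result is $m^s-1\le(m^s-\Lambda^s)\psi$. Thus $1<\Lambda<m$, and concavity of the $s$th power gives
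\begin{equation}\label{large}
m-1\le(m-\Lambda)\psi.
\end{equation}
Let $z=\cosh2at$ and $y=\tanh2at$. Because $2a\le1$, convexity of $\log\cosh$ implies $1<z\le\Lambda$.

If $m=2$ then $\psi=z$. Hence $(2-\Lambda)\psi\le(2-z)z<1$, contradicting \eqref{large}.

If $m=3$ then $P(0)^a=e^{2at}=z(1+y)$ and
\[
P(\pm2\pi/3)^a\le(1-\rho)^a=(e^{-2at}/\Lambda)^{1/2}\le\sqrt{1-y}\le1-y/2.
\]
So $\psi\le1+(z-1)(1+y)/3$. Since $3-z\le9/(4z)$,
\[
(1+y)(3-z)\le\tfrac94(1+y)\sqrt{1-y^2}\le\tfrac{27\sqrt3}{16}<3.
\]
Therefore $(3-\Lambda)\psi\le(3-z)\psi<(3-z)+(z-1)=2$, again contradicting \eqref{large}.

\subsection*{The case $0<p<1$}
Here $1/2<a<1$. Summing a geometric series in \eqref{series}, and using \eqref{coef} and \eqref{phi}, gives
\begin{equation}\label{small}
L\le\frac\delta s\,\frac{2(a)_m}{a\,m!}\,\frac{\rho^m}{1-\rho^m}.
\end{equation}
We will also use the elementary bound
\begin{equation}\label{logbound}
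\frac L{\rho^2}=\frac{-\log(1-\rho^2)}{\rho^2}\ge\frac1{1-\rho^2/2}=1+\frac x{2+x}.
\end{equation}

Suppose $m=3$. From \eqref{kappa} and $w\le e^{w-1}$ we get $\delta/s\le a\,3^{1/a}(1-\rho^2)/e$. The logarithm of $(a)_3\,3^{1/a}$ is a convex function of $\log a$, so checking $a=1/2$ and $a=1$ shows $(a)_3\,3^{1/a}\le18$. Now \eqref{small} gives
\[
\frac L{\rho^2}\le\frac6e\,\frac{\rho+\rho^2}{1+\rho+\rho^2}\le\frac94\cdot\frac{1+\rho+\rho^2}4\le\frac{27}{32}(1+\rho^2).
\]
This contradicts \eqref{logbound}, because $(1+\rho^2)(1-\rho^2/2)\le9/8<32/27$.

Suppose $m=2$. Then $K$ contains a regular $N$-gon of circumradius $R$, whose area is at least $2R^2$. Comparison with the disk of area $2R^2$ gives $\kappa\ge(2/\pi)^s$, so that
\begin{equation}\label{area}
\delta/s\le\log(\pi/2)<0.4516.
\end{equation}
Inequality \eqref{small} now reads $1\le(a+1)(\delta/s)(x/L)$. The ratio $x/L$ increases with $x$ and is less than $1.159$ at $x=1/3$. Three cases finish the proof.

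(i) Let $x\ge1/3$. The function $\ell\mapsto(\log2-a\ell)(e^\ell-1)/\ell$ decreases on $(0,a^{-1}\log2)$, since its logarithmic derivative is at most $\frac12+\frac\ell{12}-\frac a{\log2}<0$. With $L_0=\log(4/3)$, it follows from \eqref{kappa} that
\[
1\le1.159\,(a+1)(\log2-aL_0)\le1.159\,\frac{(\log2+L_0)^2}{4L_0}<1.159\cdot0.837<1.
\]

(ii) Let $x<1/3$ and $a\le0.9$. Then \eqref{area} gives $1\le1.9\cdot0.4516\cdot1.159<1$.

(iii) Let $x<1/3$ and $a>0.9$. In \eqref{series}, use the second entry of the minimum when $j\ge2$. By \eqref{coef},
\[
\sum_{j\ge2}c_{2j}(s)\le\frac{c_4(s)}{1-\rho^2}\le\frac{(s)_4}{(a)_4}\,x\,c_2(a).
\]
Since $2c_2(a)=a(a+1)\rho^2F_2$, estimates \eqref{phi} and \eqref{area} lead to
\[
\frac L{\rho^2}\le(a+1)\frac\delta s+\frac{(1+s)(2+s)(3+s)}{a(a+2)(a+3)}\,x\le0.904+0.704x<1+\frac37x.
\]
This contradicts \eqref{logbound}.

Thus \eqref{contra} is impossible, and $C_p(MK)>C_p(K)$ whenever $M$ is not orthogonal.

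\section{\bf Proof of Theorem~\ref{th:reflection}}\label{sec:reflection}

The equality statement needs a strict form of Steiner's inequality. We prove it by polarization, which is the usual tool for such questions; compare \cite{BP12}.

\begin{lemma}\label{le:strict}
Let $n\ge3$ and $n-2\le p<n$. If the convex body $L$ has no hyperplane of symmetry perpendicular to the vector $b$, then Steiner symmetrization in direction $b$ strictly decreases $C_p(L)$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperplane perpendicular to $b$ that bisects the volume of $L$. Write $\sigma$ for reflection in $H$, and $H_+$ for one of the open halfspaces. The convex sets $L\cap H_+$ and $\sigma L\cap H_+$ are distinct and have equal volume, so neither contains the other. Hence if $v$ is the capacitary potential of $L$, then $w=v-v\circ\sigma$ takes both signs at points of $(L\cup\sigma L)\cap H_+$.

Define $v^H$ to be $\max(v,v\circ\sigma)$ on $H_+$ and $\min(v,v\circ\sigma)$ elsewhere. The compact set $L^H=\{v^H=1\}$ has the same Steiner symmetral as $L$. It therefore suffices to show $C_p(L^H)<C_p(L)$.

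If $\alpha=n-p<2$, this follows from the Dirichlet principle, because
\[
\cD(v)-\cD(v^H)=\iint_{H_+\times H_+}\big(|w(x)w(y)|-w(x)w(y)\big)\Big(\frac1{|x-y|^{n+\alpha}}-\frac1{|x-\sigma y|^{n+\alpha}}\Big)dx\,dy>0.
\]

If $\alpha=2$ then $\cD(v^H)=\cD(v)$, and so $C_p(L^H)\le C_p(L)$. Equality would make $v^H$ the capacitary potential of $L^H$. Then $w$ and $|w|$ would both be harmonic in $\Omega=H_+\setminus(L\cup\sigma L)$. This set is connected, since $L\cup\sigma L$ is star-shaped about any point $o\in L\cap H$. So $w$ would have one sign on $\Omega$, say $w\ge0$. Follow the ray from $o$ through a point of $H_+\cap\sigma L\setminus L$ until it leaves $\sigma L$. The exit point lies in $\overline\Omega$ and has $w<0$, a contradiction. The other sign is excluded in the same way.
\end{proof}

Let $e$ be the unit normal to a mirror of $K$, and let $A$ be volume-preserving. Write $\Pi$ for orthogonal projection onto $(Ae)^\perp$, and define a matrix $A'$ by
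\[
A'e=Ae,\qquad A'y=\Pi Ay\quad\text{for }y\perp e.
\]
The chords of $K$ parallel to $e$ have their midpoints in $e^\perp$. Hence $A'K$ is exactly the Steiner symmetral of $AK$ in direction $Ae$, and so $C_p(A'K)\le C_p(AK)$. Moreover $\det A'=\det A$. Also $\|A'\|_{2,n}<\|A\|_{2,n}$ unless $A(e^\perp)\perp Ae$, that is, unless $e$ is an eigenvector of $A^TA$.

The function $A\mapsto C_p(AK)$ is continuous on invertible matrices, since a linear map multiplies capacity by at most its operator norm. So we may choose $A$ of least norm $\|A\|_{2,n}$ in the nonempty closed set
\[
\{A:\ |\det A|=1,\ C_p(AK)\le C_p(MK)\}.
\]
By the preceding paragraph, every mirror normal is an eigenvector of $A^TA$. Thus $A^TA$ commutes with the reflection group. By irreducibility it is scalar, and so $A$ is orthogonal. This proves $C_p(K)\le C_p(MK)$.

If $M$ is not orthogonal then some mirror normal $e$ is not an eigenvector of $M^TM$. The midpoints of the chords of $MK$ parallel to $Me$ then span the hyperplane $M(e^\perp)$, which is not perpendicular to $Me$. Lemma~\ref{le:strict} gives $C_p(MK)>C_p(M'K)\ge C_p(K)$, completing the proof.

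\section{\bf Proof of Theorem~\ref{th:counter}}\label{sec:counter}

The body $K$ is invariant under signed permutations of the coordinates in each factor and under exchange of the factors. These maps generate an irreducible group, because they include all sign changes and act transitively on the coordinate axes. Since $2.92/3<0.99^2$, it suffices to prove that
\[
\liminf_{p\to\infty}C_p(K)^2\ge3\qquad\text{and}\qquad\limsup_{p\to\infty}C_p(MK)^2\le2.92.
\]

\subsection*{Lower bound for $K$}
Fix $0<v<1$. Let $Y_1,\dots,Y_m$ be independent samples from a fixed bounded density on $[-1,1]$ with variance greater than $v$. Independently choose a standard basis vector $e_i$ uniformly at random. Our trial measure is the law of $(e_i,Y/\sqrt{2m})\in O\times Q$.

For an independent copy $Y'$, put $T_j=(Y_j-Y_j')^2/2$ and $S=\frac1m\sum_jT_j$. The squared distance between two independent charges is $S$ with probability $1/m$, and $2+S$ otherwise. Hoeffding's inequality gives $\PP(S<v)\le e^{-cm}$. When $m\ge4p$, the arithmetic--geometric mean and Jensen inequalities give
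\[
\E S^{-p}\le\big(\E T_1^{-p/m}\big)^m\le\big(\E T_1^{-1/4}\big)^{4p}=C^p.
\]
Here $c$ and $C$ depend only on the chosen density. By Cauchy--Schwarz,
\[
V_p(K)\le(2+v)^{-p/2}+\frac{v^{-p/2}}m+C^{p/2}e^{-cm/2}\le3\,(3v)^{-p/2}
\]
for large $p$. Let $p\to\infty$ and then $v\to1$.

\subsection*{Upper bound for $MK$}
Each point of $K$ has the form
\[
z=\big(\xi+(1-\lambda)b',\ \zeta+\lambda b\big),\qquad0\le\lambda\le1,\quad\xi\in\lambda O,\quad\zeta\in(1-\lambda)O,\quad b,b'\in Q.
\]
Vectors in $Q$ have squared length at most $1/2$. Their inner products with vectors in $O$ are at most $1/\sqrt{2m}=o(1)$ in absolute value.

If $\max|\xi_i|\le0.91$ then $|\xi|^2\le0.91\lambda$. Hence for large $p$,
\[
|Mz|^2\le1.1\Big(0.91\lambda+\frac{1-\lambda}2\Big)+\frac{1-\lambda/2}{1.1}+o(1)\le1.46,
\]
as one sees by checking $\lambda=0$ and $\lambda=1$.

Otherwise $\pm\xi_i>0.91$ for some $i$ and some sign. Then $1-\lambda<0.09$, $\xi\mp e_i\in O$, and $|\xi\mp e_i|^2\le2(0.09)^2$. Hence for large $p$,
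\[
|Mz-M(\pm e_i,0)|^2\le1.1\cdot\frac52(0.09)^2+\frac{(0.09)^2+1/2}{1.1}+o(1)\le\frac{1.46}3.
\]

Thus $MK$ is covered by one ball of squared radius $1.46$ and $2m$ balls of squared radius $1.46/3$. Partition $MK$ accordingly, and call the radii $r_j$. A probability measure in a ball of radius $r$ has mean squared distance at most $2r^2$, and so by Jensen its energy is at least $(2r^2)^{-p/2}$. A probability measure giving masses $t_j$ to the pieces therefore has energy at least
\[
\sum_jt_j^2(2r_j^2)^{-p/2}\ge\Big(\sum_j(2r_j^2)^{p/2}\Big)^{-1}.
\]
We conclude that $C_p(MK)^p\le(1+2m\,3^{-p/2})\,2.92^{p/2}\le5\cdot2.92^{p/2}$, which proves the theorem.

\appendix

\section{\bf Powers of the Poisson kernel}

We keep the notation of Section~\ref{sec:plane}, in which $x=\rho^2/(1-\rho^2)$. The hypergeometric formulas used below are in \cite[\S\S15.5, 15.6, 15.8]{DLMF}.

\begin{lemma}\label{le:poisson}
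Relations \eqref{coef} and \eqref{phi} hold, for both $m=2$ and $m=3$.
\end{lemma}

\begin{proof}
Multiplying two binomial series gives
\[
c_k(b)=(1-\rho^2)^b\rho^k\sum_{j\ge0}\frac{(b)_j}{j!}\frac{(b)_{j+k}}{(j+k)!}\rho^{2j}=(1-\rho^2)^b\rho^k\frac{(b)_k}{k!}\,{}_2F_1(b,b+k;k+1;\rho^2).
\]
Since $(b)_k/k!$ decreases with $k$, we get $0<c_{k+1}\le\rho c_k$. Pfaff's transformation gives the formula in \eqref{coef}.

Euler's integral expresses $F_k(x)$ as an average of the functions $(1+xu)^{-s}$ over $0<u<1$. So $F_k$ is positive, decreasing and convex on $[0,\infty)$. Comparing power series and continuing analytically, we find
\[
F_{k+1}(x)=\int_0^1(k+1)u^kF_k(xu)\,du\ge F_k(x),\qquad F_3(x)=\int_0^16u(1-u)F_1(xu)\,du.
\]
Differentiation and Euler's transformation give
\[
\phi'(x)=-\frac{sa\,F_1(x)}{1+x}.
\]
Because $F_1\ge\phi$ and $\phi(0)=1$, it follows that $\phi\le(1+x)^{-sa}=\Lambda^{-s}$.

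Next, $1-6u(1-u)$ is the second derivative of $u^2(1-u)^2/2$. Integrating by parts twice and using convexity of $F_1$ shows $\int_0^1F_1(xu)\,du\ge F_3(x)$. Chebyshev's inequality for two decreasing functions now yields
\[
1-\phi=sa\int_0^x\frac{F_1(y)}{1+y}\,dy\ge saL\int_0^1F_1(xu)\,du\ge saLF_3\ge saLF_2.\qedhere
\]
\end{proof}

\end{document}
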